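\documentclass[11pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}[1]{\mathcal{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\nm}[1]{\lVert #1 \rVert}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}

\begin{center}
{\large\sc Dimension-free bounds for the mean of a vector or a matrix,\\
by reflection.}\\[12pt]
{\small\it Claude. Autonomous unpublished manuscript}\\[12pt]
\begin{minipage}{0.85\textwidth}
{\small {\sc Abstract:}
We give a short proof of the theorem of Catoni and Giulini on estimating the
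mean of a heavy tailed random vector, with the same hypotheses and the same
constants. The confidence region comes from one Gaussian average of a product
of quadratic polynomials. Markov's inequality gives its level, and the
Cauchy--Schwarz inequality, after the change of variable $z \mapsto -z$, gives
its width. No influence function or PAC-Bayesian inequality is involved.
The argument also covers matrices, and gives centered bounds without splitting
the sample.}
\end{minipage}
\end{center}

\section{Introduction}

This note concerns the main result of \citet[Proposition 3.3]{CG17}. Suppose
that $\E(\nm{X}^2) \leq T$ and that $\E(\ip{\theta}{X}^2) \leq v$ for every
$\theta$ in a given set of unit vectors. Then $n$ independent copies of $X$
suffice to estimate $\ip{\theta}{\E(X)}$, for all these $\theta$ at once and
with probability at least $1-\delta$, to within
\begin{equation}
\label{eq:r}
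r = \sqrt{\frac{T}{n}} + \sqrt{\frac{2 v \ell}{n}},
\qquad \text{where } \ell = \log(\delta^{-1}).
\end{equation}
These are the constants that Gaussian concentration gives for the mean of a
Gaussian sample. Proposition 4.2 of the same paper is the counterpart for
matrices and the operator norm.

A dimension-free bound of this order, with centered moments and larger
constants, was first obtained by \citet{LM19}, using medians of means and
empirical process theory. The simplest earlier proof of \eqref{eq:r} that we
know of is that of Catoni and Giulini themselves. They take an influence
function in the style of \citet{Cat12}, smooth it by a Gaussian perturbation
of $\theta$, and make the deviation bound uniform in $\theta$ through the
variational formula for the Kullback divergence. The same variational method
underlies \citet{CG18}, \citet{Zhi24} and \citet{CWR25}.

The proof given here does without these three ingredients, because it never
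bounds deviations uniformly in $\theta$. We attach a score to each candidate
mean. The true mean has a small score with high probability, which is a
statement about a single real random variable. Moreover, \emph{whatever the
sample}, two candidates that are far apart cannot both have a small score.
Indeed, after a reflection, the data can be removed from the product of the two
scores, thanks to the identity
\begin{equation}
\label{eq:phi}
\phi(s)\,\phi(-s) = 1 + s^4/4 \geq 1,
\qquad \text{where } \phi(s) = 1 + s + s^2/2 > 0.
\end{equation}
What is left is a Gaussian integral that can be computed exactly.

Several ideas are borrowed. The polynomial $\phi$ comes from \citet{Cat12},
where \eqref{eq:phi} is what leaves room for an influence function between
$-\log\phi(-s)$ and $\log\phi(s)$. In dimension one, \citet{PZ26} express the
existence of an influence function as a product inequality of this kind.
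Averaging test statistics over a parameter is the method of mixtures of
\citet{Rob70}, and its Gaussian form is used by \citet{HKZ12} to bound the norm
of a sub-Gaussian vector. Estimators that minimize a test statistic of mean at
most one are studied by \citet{WR26}. Separating two hypotheses by a geometric
mean is familiar from the Hellinger affinity \citep{LeCam73}. What we have not
found in earlier work is the reflection step, and the deterministic
dimension-free width that it gives to the mixture confidence region.

Section \ref{sec:2} contains the reflection inequality, and Section
\ref{sec:3.1} deduces the theorem from it. The resulting confidence region is
not the one of Catoni and Giulini. Section \ref{sec:3.2} shows that it is always
contained in theirs, so that their statement also follows for their own
estimator. This comparison uses a Gaussian translation and Jensen's inequality.
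That is the classical step behind PAC-Bayesian bounds, and we claim no novelty
for it. Centered bounds are the subject of Section \ref{sec:3.3}, and matrices
of Section \ref{sec:4}. We do not revisit the adaptive estimators or the
regression results of \citet{CG17}, and we make no claim about computing time.

\section{A reflection inequality}
\label{sec:2}

Let $X_1, \dots, X_n$ be independent copies of a square integrable random
vector $X \in \R^d$, and put $m = \E(X)$ and $G = \E(XX^\top)$. Fix
$\delta \in \,]0,1[$ and a probability measure $\pi$ on $\R^d$ that is invariant
under $z \mapsto -z$. A candidate for $(m, G)$ is a pair $(\mu, H)$ made of a
vector and a symmetric positive semi-definite matrix. Its score is
\[
W(\mu, H) = \int \exp\Bigl( - n \ip{z}{\mu} - \frac{n}{2} \ip{z}{Hz} \Bigr)
\prod_{i=1}^n \phi\bigl( \ip{z}{X_i} \bigr) \, \ud\pi(z).
\]

\begin{prop}
\label{prop:reflection}
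For any $H$,
\begin{equation}
\label{eq:mean}
\E\bigl[ W(m, H) \bigr] \leq
\int \exp\Bigl( \frac{n}{2} \ip{z}{(G - H) z} \Bigr) \, \ud\pi(z).
\end{equation}
For any value of the sample and any two candidates, putting
$\Delta = (\mu' - \mu)/2$ and $K = (H + H')/2$,
\begin{equation}
\label{eq:reflection}
\sqrt{W(\mu, H) \, W(\mu', H')} \geq
\int \exp\Bigl( n \ip{z}{\Delta} - \frac{n}{2} \ip{z}{Kz} \Bigr) \, \ud\pi(z).
\end{equation}
\end{prop}

\begin{proof}
Inequality \eqref{eq:mean} follows from Tonelli's theorem, independence, and
\[
\E\bigl[ \phi(\ip{z}{X}) \bigr] = 1 + \ip{z}{m} + \tfrac12 \ip{z}{Gz}
\leq \exp\bigl( \ip{z}{m} + \tfrac12 \ip{z}{Gz} \bigr).
\]
For \eqref{eq:reflection}, change $z$ into $-z$ in the integral defining
$W(\mu', H')$. By the Cauchy--Schwarz inequality, the left-hand side is at least
\[
\int \exp\Bigl( n \ip{z}{\Delta} - \frac{n}{2} \ip{z}{Kz} \Bigr)
\prod_{i=1}^n \sqrt{ \phi\bigl(\ip{z}{X_i}\bigr) \, \phi\bigl(-\ip{z}{X_i}\bigr) }
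\; \ud\pi(z),
\]
and each factor of the product is at least one by \eqref{eq:phi}.
\end{proof}

Given a convex set $\C{H}$ of symmetric positive semi-definite matrices that is
known to contain $G$, define
\begin{equation}
\label{eq:region}
\wh{C} = \bigl\{ \mu \in \R^d \, : \, W(\mu, H) \leq \delta^{-1}
\text{ for some } H \in \C{H} \bigr\}.
\end{equation}

\begin{cor}
\label{cor:region}
The set $\wh{C}$ is convex and contains $m$ with probability at least
$1 - \delta$. Whenever $\mu, \mu' \in \wh{C}$, there is $K \in \C{H}$ for which
the right-hand side of \eqref{eq:reflection} is at most $\delta^{-1}$.
\end{cor}

\begin{proof}
The function $W$ is convex, being a positive mixture of exponentials of linear
functions of $(\mu, H)$. So $\wh{C}$ is a projection of a convex set. By
\eqref{eq:mean} and Markov's inequality, $W(m, G) \leq \delta^{-1}$ with
probability at least $1 - \delta$. The last claim follows from
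\eqref{eq:reflection} and the convexity of $\C{H}$.
\end{proof}

It remains to evaluate the integral when $\pi$ is Gaussian.

\begin{lemma}
\label{lem:gauss}
Let $\nu = \C{N}(0, c^{-1} I_d)$ with $c > 0$, and let $A$ be symmetric positive
semi-definite. For any $a, b \in \R^d$,
\[
\log \int \exp\bigl( \ip{z}{b} - \tfrac12 \ip{z}{Az} \bigr) \, \ud\nu(z)
\geq \ip{a}{b} - \frac{\ip{a}{Aa} + c \nm{a}^2}{2} - \frac{\Tr(A)}{2c}.
\]
\end{lemma}

\begin{proof}
Completing the square shows that the left-hand side equals
\[
\max_{a} \Bigl\{ \ip{a}{b} - \tfrac12 \ip{a}{(A + cI_d) a} \Bigr\}
- \tfrac12 \log\det(I_d + A/c),
\]
and $\log\det(I_d + A/c) \leq \Tr(A)/c$.
\end{proof}

\section{The mean of a random vector}
\label{sec:3}

\subsection{Bounds without centering}
\label{sec:3.1}

Let $\C{S}$ be a symmetric subset of the unit sphere $\Sph_d$ of $\R^d$. Assume
that we know constants $0 < v \leq T$ such that
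\[
\E\bigl( \nm{X}^2 \bigr) \leq T \qquad \text{and} \qquad
\sup_{\theta \in \C{S}} \E\bigl( \ip{\theta}{X}^2 \bigr) \leq v.
\]
In other words, $G$ belongs to the convex set
\[
\C{H} = \bigl\{ H \succeq 0 \, : \, \Tr(H) \leq T, \;
\ip{\theta}{H\theta} \leq v \text{ for all } \theta \in \C{S} \bigr\}.
\]
Put $\tau = \sqrt{Tv/(2\ell)}$, so that the radius $r$ of \eqref{eq:r} satisfies
\begin{equation}
\label{eq:tau}
n r^2 = (v + \tau)(2\ell + T/\tau).
\end{equation}
Define $\wh{C}$ by \eqref{eq:region}, with
$\pi = \C{N}\bigl(0, (n\tau)^{-1} I_d\bigr)$. For $\theta \in \C{S}$, let
$\wh{\C{E}}(\theta)$ be the midpoint of the interval
$\{ \ip{\theta}{\mu} : \mu \in \wh{C} \}$, or zero if $\wh{C}$ is empty.

\begin{prop}
\label{prop:main}
For every sample, the convex region $\wh{C}$ has width at most $2r$ in every
direction $\theta \in \C{S}$. With probability at least $1 - \delta$, it
contains $\E(X)$ and
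\[
\sup_{\theta \in \C{S}} \bigl\lvert \wh{\C{E}}(\theta) - \ip{\theta}{\E(X)}
\bigr\rvert \leq r = \sqrt{\frac{T}{n}} + \sqrt{\frac{2 v \log(\delta^{-1})}{n}}.
\]
On the same event, there are vectors $\wh{m}$ such that
$\sup_{\theta \in \C{S}} \lvert \wh{\C{E}}(\theta) - \ip{\theta}{\wh{m}} \rvert
\leq r$, for instance all the points of $\wh{C}$, and any such vector satisfies
\[
\sup_{\theta \in \C{S}} \bigl\lvert \ip{\theta}{\wh{m} - \E(X)} \bigr\rvert
\leq \sup_{\theta \in \C{S}}
\bigl\lvert \wh{\C{E}}(\theta) - \ip{\theta}{\wh{m}} \bigr\rvert + r \leq 2r.
\]
\end{prop}

\begin{proof}
Let $\mu, \mu' \in \wh{C}$, $\Delta = (\mu' - \mu)/2$ and $\theta \in \C{S}$.
Take $K \in \C{H}$ from Corollary \ref{cor:region} and apply Lemma
\ref{lem:gauss} with $c = n\tau$, $b = n\Delta$, $A = nK$ and $a = s\theta$.
For every real $s$, this gives
\[
\ell \geq n s \ip{\theta}{\Delta} - \frac{n s^2 (v + \tau)}{2} - \frac{T}{2\tau}.
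\]
Choosing $s = \ip{\theta}{\Delta}/(v + \tau)$ and using \eqref{eq:tau}, we get
$\ip{\theta}{\Delta}^2 \leq r^2$. This is the bound on the width. Hence
$\lvert \wh{\C{E}}(\theta) - \ip{\theta}{\mu} \rvert \leq r$ for all
$\mu \in \wh{C}$. By Corollary \ref{cor:region} we may take $\mu = m$ with
probability at least $1 - \delta$. The last display of the proposition is the
triangle inequality.
\end{proof}

This completes the proof of the theorem. When $\C{S}$ is the whole sphere, the
construction becomes simpler still: the matrix $H$ can be dropped, and the
estimator minimizes one convex function on $\R^d$.

\begin{prop}
\label{prop:sphere}
Assume that $\C{S} = \Sph_d$. Choose $\kappa > v$ and
$\pi = \C{N}\bigl(0, (n\kappa)^{-1} I_d\bigr)$. The function
$\mu \mapsto W(\mu, 0)$ has a unique minimizer $\wh{m}$, and
\[
\E \biggl[ \exp\biggl( \frac{n \nm{\wh{m} - m}^2}{8\kappa} \biggr) \biggr]
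\leq \exp\biggl( \frac{T}{2(\kappa - v)} \biggr).
\]
\end{prop}

\begin{proof}
Inequality \eqref{eq:reflection} now reads
\[
\exp\bigl( n \nm{\mu - m}^2 / (8\kappa) \bigr) \leq \sqrt{W(\mu, 0) \, W(m, 0)}.
\]
So the finite, strictly convex function $W(\cdot, 0)$ tends to infinity at
infinity and has a unique minimizer. At $\mu = \wh{m}$, the right-hand side is
at most $W(m, 0)$. By \eqref{eq:mean}, the expectation of $W(m, 0)$ is at most
\begin{equation}
\label{eq:det}
\int \exp\Bigl( \frac{n}{2} \ip{z}{Gz} \Bigr) \, \ud\pi(z)
= \det(I_d - G/\kappa)^{-1/2} \leq \exp\biggl( \frac{T}{2(\kappa - v)} \biggr),
\end{equation}
because $-\log(1 - \sigma/\kappa) \leq \sigma/(\kappa - v)$ for each eigenvalue
$\sigma \in [0, v]$ of $G$.
\end{proof}

\begin{rmk}
By Markov's inequality, with probability at least $1 - \delta$,
\[
\nm{\wh{m} - m}^2 \leq \frac{4\kappa}{n} \Bigl( 2\ell + \frac{T}{\kappa - v} \Bigr).
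\]
For $\kappa = v + \tau$ the right-hand side is $(2r)^2$, by \eqref{eq:tau}. For
$\kappa = 2v$ it is $8(T + 2v\ell)/n$, and the estimator then depends neither
on $\delta$ nor on $T$.
\end{rmk}

\subsection{Comparison with the smoothed estimator}
\label{sec:3.2}

We return to the setting of Proposition \ref{prop:main}. Let
$\psi(s) = s - s^3/6$ for $\lvert s \rvert \leq \sqrt{2}$, extended to $\R$ as a
continuous function that is constant on each of the two remaining half-lines.
The estimator of \citet{CG17} is
\[
\C{E}(\theta) = \frac{1}{n\lambda} \sum_{i=1}^n \int
\psi\bigl( \lambda \ip{\theta'}{X_i} \bigr) \, \ud\rho_\theta(\theta'),
\qquad \rho_\theta = \C{N}(\theta, \beta^{-1} I_d),
\]
where $\lambda = \sqrt{2\ell/(nv)}$ and $\beta = \sqrt{2T\ell/v}$. In our
notation, $\lambda = r/(v + \tau)$ and $\beta = n\tau\lambda^2$.

\begin{prop}
\label{prop:compare}
For every sample and every $\mu \in \wh{C}$,
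\[
\sup_{\theta \in \C{S}} \bigl\lvert \C{E}(\theta) - \ip{\theta}{\mu} \bigr\rvert \leq r.
\]
Consequently, Proposition \ref{prop:main} also holds with $\C{E}$ in place of
$\wh{\C{E}}$.
\end{prop}

\begin{proof}
The function $\phi \cdot (\log\phi - \psi)'$ equals $s^3(2 + s)/4$ when
$\lvert s \rvert \leq \sqrt{2}$ and $1 + s$ otherwise. It has the sign of $s$,
and $\log\phi(0) = \psi(0)$, so $\psi \leq \log\phi$. Choose $H \in \C{H}$ with
$W(\mu, H) \leq \delta^{-1}$, and put
\[
f(z) = \sum_{i=1}^n \psi\bigl( \ip{z}{X_i} \bigr) - n \ip{z}{\mu}
- \frac{n}{2} \ip{z}{Hz},
\]
so that $\int e^f \, \ud\pi \leq \delta^{-1}$. Translating the variable by
$\lambda\theta$ and using Jensen's inequality, we find
\begin{equation}
\label{eq:shift}
\ell \geq \log \int
e^{f(z + \lambda\theta) - n\tau\lambda \ip{\theta}{z} - \beta/2} \, \ud\pi(z)
\geq \int f(z + \lambda\theta) \, \ud\pi(z) - \frac{\beta}{2}.
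\end{equation}
The law of $z + \lambda\theta$ under $\pi$ is the law of $\lambda\theta'$ under
$\rho_\theta$. Therefore
\[
\ell \geq n\lambda \bigl[ \C{E}(\theta) - \ip{\theta}{\mu} \bigr]
- \frac{n\lambda^2 (v + \tau)}{2} - \frac{T}{2\tau}.
\]
By \eqref{eq:tau} and the value of $\lambda$, this says that
$\C{E}(\theta) - \ip{\theta}{\mu} \leq r$. Since $\C{E}$ is odd, the opposite
bound follows by changing $\theta$ into $-\theta$.
\end{proof}

\subsection{Centered bounds}
\label{sec:3.3}

To replace $G$ by the covariance matrix $\Sigma$ of $X$, \citet{CG17} split the
sample and assume a known bound on $\nm{m}$. Their scheme uses only the
statement of the theorem, so it remains available. With reflection we can also
center directly. Assume that $\Tr(\Sigma) \leq \ov{T}$ and
$\nm{\Sigma}_\infty \leq \ov{v}$, for known positive constants, and put
\[
\kappa = \ov{v} + \sqrt{\ov{T}\,\ov{v}/(2\ell)}, \qquad
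L = \ell + \sqrt{\ov{T}\ell/(2\ov{v})}, \qquad
\pi = \C{N}\bigl(0, (n\kappa)^{-1} I_d\bigr).
\]
The score is now the polynomial
\[
V(\mu) = \int \prod_{i=1}^n \phi\bigl( \ip{z}{X_i - \mu} \bigr) \, \ud\pi(z).
\]

\begin{prop}
\label{prop:centered}
If $n > 1 + 4L$, then $V$ reaches its minimum, and with probability at least
$1 - \delta$ every minimizer $\wh{m}$ satisfies
\[
\nm{\wh{m} - \E(X)} \leq
2 \, \frac{\sqrt{\ov{T}} + \sqrt{2\ov{v}\log(\delta^{-1})}}{\sqrt{n - 1 - 4L}}.
\]
\end{prop}

\begin{proof}
Apply \eqref{eq:mean} and \eqref{eq:det} to $X - m$. They give
$\E[V(m)] \leq e^{L - \ell}$, so that $V(m) \leq e^L$ with probability at least
$1 - \delta$. Identity \eqref{eq:phi} extends to
\[
4\,\phi(s)\,\phi(s') = (2 + s + s')^2 + (s + s' + ss')^2.
\]
Reflecting $z$ in $V(\mu)$ and using the Cauchy--Schwarz inequality as before,
we obtain, with $\Delta = (\mu - m)/2$,
\[
\sqrt{V(m) \, V(\mu)} \geq \int \bigl( 1 + \ip{z}{\Delta} \bigr)^n \, \ud\pi(z) = h_n.
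\]
Here $h_k = \E\bigl[ (1 + ag)^k \bigr]$, with $g$ standard Gaussian and
$a^2 = \nm{\Delta}^2/(n\kappa)$. We have $h_0 = h_1 = 1$, and integration by
parts gives $h_{k+1} = h_k + k a^2 h_{k-1}$. In particular $(h_k)$ is
non-decreasing and $h_n \geq h_2 = 1 + a^2$. So $V$ tends to infinity at
infinity and reaches its minimum.

For $1 \leq k < n$, the recursion and the monotonicity show that
$h_k \leq (1 + na^2) h_{k-1}$, and then that
$h_{k+1} \leq (1 + 2na^2) h_{k-1}$. Hence
\[
\log h_n \geq \sum_{k=1}^{n-1} \Bigl( 1 - \frac{h_k}{h_{k+1}} \Bigr)
= \sum_{k=1}^{n-1} \frac{k a^2 h_{k-1}}{h_{k+1}}
\geq \frac{n(n-1) a^2}{2(1 + 2na^2)}
= \frac{(n-1) \nm{\Delta}^2}{2(\kappa + 2\nm{\Delta}^2)}.
\]
When $\mu = \wh{m}$ and $V(m) \leq e^L$, we have $\log h_n \leq L$. This
rearranges to
\[
(n - 1 - 4L) \nm{\Delta}^2 \leq 2\kappa L
= \Bigl( \sqrt{\ov{T}} + \sqrt{2\ov{v}\ell} \Bigr)^2. \qedhere
\]
\end{proof}

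\begin{rmk}
As $n \to \infty$, this bound is equivalent to the one obtained by sample
splitting. Replacing $\ov{v}$ by $\max\{\ov{v}, \ov{T}/(2\ell)\}$ ensures that
$L \leq 2\ell$. For $n \geq 2 + 16\ell$, the error is then at most
$\sqrt{8/n}\,\bigl( 2\sqrt{\ov{T}} + \sqrt{2\ov{v}\ell} \bigr)$. This is the
rate of \citet{LM19}, here for known variance bounds.
\end{rmk}

\section{The mean of a random matrix}
\label{sec:4}

Let $M_1, \dots, M_n$ be independent copies of a random matrix
$M \in \R^{p \times q}$. Assume that we know positive constants $v, t, u, T$
such that, for all $\xi \in \Sph_p$ and $\theta \in \Sph_q$,
\[
\E\bigl( \ip{\xi}{M\theta}^2 \bigr) \leq v, \quad
\E\bigl( \nm{M\theta}^2 \bigr) \leq t, \quad
\E\bigl( \nm{M^\top \xi}^2 \bigr) \leq u, \quad
\E\bigl( \nm{M}_{\mathrm{HS}}^2 \bigr) \leq T.
\]
For arbitrary $\beta, \gamma > 0$, put
\[
D = v + \frac{t}{\beta} + \frac{u}{\gamma} + \frac{T}{\beta\gamma}, \qquad
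B_n = \sqrt{\frac{D(\beta + \gamma + 2\ell)}{n}}, \qquad
\lambda = \frac{B_n}{D}.
\]
We apply Section \ref{sec:2} in $\R^{p \times q}$, with the Hilbert--Schmidt
scalar product. Take for $\pi$ the law of $\lambda x y^\top$, where
$x \sim \C{N}(0, \beta^{-1} I_p)$ and $y \sim \C{N}(0, \gamma^{-1} I_q)$ are
independent. Write $H[z] = \ip{z}{Hz}$, let $(e_j)$ and $(e'_k)$ be the
canonical bases of $\R^p$ and $\R^q$, and put
\[
D_H(\xi, \theta) = H[\xi\theta^\top]
+ \frac{1}{\beta} \sum_j H[e_j \theta^\top]
+ \frac{1}{\gamma} \sum_k H[\xi e_k'^\top]
+ \frac{1}{\beta\gamma} \sum_{j,k} H[e_j e_k'^\top].
\]
Let $\C{H}$ be the convex set of all $H \succeq 0$ such that $D_H \leq D$ on
$\Sph_p \times \Sph_q$. It contains $G$, since
$G[z] = \E(\ip{z}{M}^2)$ and the four terms of $D_G$ are bounded by those of
$D$. Define $\wh{C}$ by \eqref{eq:region}. For comparison, the estimator of
\citet[Proposition 4.2]{CG17} is
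\[
\C{E}(\xi, \theta) = \frac{1}{n\lambda} \sum_{i=1}^n
\E_{x,y} \Bigl[ \psi\bigl( \lambda \ip{\xi + x}{M_i (\theta + y)} \bigr) \Bigr].
\]

\begin{prop}
For every sample, the convex region $\wh{C}$ has diameter at most $2B_n$ in
operator norm. With probability at least $1 - \delta$, it contains $\E(M)$, so
that every $\wh{m} \in \wh{C}$ satisfies
\[
\nm{\wh{m} - \E(M)}_\infty \leq 2 B_n.
\]
Moreover, every $\mu \in \wh{C}$ satisfies
$\lvert \C{E}(\xi, \theta) - \ip{\xi}{\mu\theta} \rvert \leq B_n$ for all
$\xi \in \Sph_p$ and $\theta \in \Sph_q$. In particular, this holds for
$\mu = \E(M)$ with probability at least $1 - \delta$.
\end{prop}

\begin{proof}
Let $\mu, \mu' \in \wh{C}$ and $\Delta = (\mu' - \mu)/2$, and take
$K \in \C{H}$ from Corollary \ref{cor:region}. Apply Lemma \ref{lem:gauss} to
the integral in $x$, with $a = \xi$. This gives
\begin{align*}
\ell &\geq \log \E_{x,y} \exp\Bigl( n\lambda \ip{x}{\Delta y}
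- \frac{n\lambda^2}{2} K[x y^\top] \Bigr) \\
&\geq \log \E_y \exp\biggl( n\lambda \ip{\xi}{\Delta y}
- \frac{n\lambda^2}{2} \Bigl( K[\xi y^\top]
+ \frac{1}{\beta} \sum_j K[e_j y^\top] \Bigr) \biggr) - \frac{\beta}{2}.
\end{align*}
The exponent is again a concave quadratic function, now of $y$. A second use of
the lemma, with $a = \theta$, yields
\begin{equation}
\label{eq:matrix}
\ell \geq n\lambda \ip{\xi}{\Delta\theta}
- \frac{n\lambda^2}{2} D_K(\xi, \theta) - \frac{\beta + \gamma}{2}.
\end{equation}
Thus
\[
\ip{\xi}{\Delta\theta} \leq \frac{\lambda D}{2}
+ \frac{\beta + \gamma + 2\ell}{2n\lambda} = B_n,
\]
which bounds the diameter. Corollary \ref{cor:region} gives the convexity and
the confidence level.

For the comparison with $\C{E}$, take $H$ and $f$ as in the proof of
Proposition \ref{prop:compare}, with $M_i$ in place of $X_i$. Translating
$(x, y)$ by $(\xi, \theta)$, as in \eqref{eq:shift}, gives
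\[
\ell \geq \E_{x,y} \Bigl[ f\bigl( \lambda (\xi + x)(\theta + y)^\top \bigr) \Bigr]
- \frac{\beta + \gamma}{2}.
\]
Since $\E_{x,y} H\bigl[ (\xi + x)(\theta + y)^\top \bigr] = D_H(\xi, \theta)$,
this is \eqref{eq:matrix} with $H$ in place of $K$ and
$\C{E}(\xi, \theta) - \ip{\xi}{\mu\theta}$ in place of $\ip{\xi}{\Delta\theta}$.
That difference is therefore at most $B_n$. Changing $\xi$ into $-\xi$ gives the
opposite bound.
\end{proof}

\end{document}
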